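\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\title{Closed Willmore surfaces and the singularly perturbed Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fourth order Cahn-Hilliard equation in $\R^3$ with a volume multiplier. For every genus $g\ge1$ we construct entire solutions whose nodal sets approach a Willmore minimizer of genus $g$, with no non-degeneracy assumption. We also treat the M\"obius class of every non-degenerate Willmore surface other than the round sphere. Conversely, if solutions form a single layer along a closed surface, then this surface is Willmore, it satisfies a balancing condition in its M\"obius class, and the multiplier has an explicit asymptotic value and is not zero. Hence no closed surface, not even the Clifford torus, is obtained in this way from the equation without multiplier.
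\end{abstract}
\tableofcontents

\section{Introduction}
Let $W$ be a smooth even potential with $W(\pm1)=0<W''(\pm1)$ and $W>0$ elsewhere. The Allen-Cahn energy
\[
E_\eps(u)=\int\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}{\eps}\Big)dx
\]
$\Gamma$-converges to a multiple of the perimeter \cite{MM}. Pacard and Ritor\'e \cite{PR} showed that every non-degenerate separating minimal hypersurface of a compact manifold is a limit of nodal sets of critical points of $E_\eps$.

We consider the fourth order counterpart of this problem in $\R^3$. Put
\[
v=-\eps^2\Delta u+W'(u),\quad L_u=-\eps^2\Delta+W''(u),\quad F_\eps(u)=L_uv,\quad \cW_\eps(u)=\frac1{2\eps^3}\int_{\R^3}v^2.
\]
The functional $\cW_\eps$ approximates a multiple of the Willmore energy $\cW(\Sigma)=\frac12\int_\Sigma H^2$, where $H=k_1+k_2$; see \cite{BP,RS}. The critical points of $\cI_\eps(u):=\cW_\eps(u)+\frac\lambda2\int(1-u)^2$ solve
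\begin{equation}\label{CH}
F_\eps(u)=\eps^3\lambda(1-u)\qquad\text{in }\R^3 .
\end{equation}

Rizzi \cite{R1} asked whether a given Willmore surface is a limit of nodal sets of solutions with $\lambda=0$. His main theorem asserts that this is so for the Clifford torus, with axially symmetric solutions satisfying $\int(1-u)=4\sqrt2\pi^2$. In the journal version \cite{R2} the equation carries a small multiplier, as in (\ref{CH}), and $\int(1-u)^2$ is prescribed up to a factor tending to $1$. Malchiodi, Mandel and Rizzi \cite{MMR} obtained solutions with $\lambda=0$ along a periodic Willmore curve in the plane. Fei and Liu \cite{FL} justified the limit of the gradient flow for well prepared data. We know of no existence result in higher genus, and of no result deciding whether the multiplier can be removed.

Unless we say otherwise, surfaces are smooth, closed, connected and embedded, and solutions are smooth. We write $\Vol(\Sigma)$ for the enclosed volume, $d_\Sigma$ for the signed distance (positive outside) and $A^\circ$ for the trace-free second fundamental form. Willmore surfaces are those with
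\[
\cE(\Sigma):=\Delta_\Sigma H+|A^\circ|^2H=0.
\]
Such a surface is \emph{non-degenerate} if the kernel of the second variation of $\cW$ consists of the normal components of conformal Killing fields. The Clifford torus is non-degenerate \cite{We}. Our results are governed by
\[
\cD(\Sigma)=\int_\Sigma H^2|A^\circ|^2,\qquad \Phi(\Sigma)=\Vol(\Sigma)^{2/3}\,\cD(\Sigma).
\]
On a Willmore surface $\cD=\int|\nabla H|^2$, and this vanishes only for round spheres. The functional $\Phi$ is invariant under similarities, but not under inversions. We call $\Sigma$ \emph{balanced} if the derivative of $\Phi$ at $\Sigma$ vanishes along every conformal Killing field.

Let $q$ be the odd solution of $q''=W'(q)$ with $q(\pm\infty)=\pm1$, and set
\[
c_\star=\int_\R q'^2\,dt,\qquad m_\star=\int_\R t^2q'^2\,dt .
\]
Let $\eps\to0$ along a sequence. The functions $u_\eps$ form a \emph{single layer along $\Sigma$} if $u_\eps-q(d_{\Sigma_\eps}/\eps)\to0$ uniformly in $\R^3$, for some surfaces $\Sigma_\eps\to\Sigma$ in $C^1$. They form a \emph{recovery sequence for $\Sigma$} if $u_\eps\to\operatorname{sign}d_\Sigma$ in $L^1_{loc}$, $E_\eps(u_\eps)\to c_\star\mathrm{Area}(\Sigma)$ and $\cW_\eps(u_\eps)\to c_\star\cW(\Sigma)$.

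\begin{theorem}\label{thA}
Let $\Lambda>0$ and let $\cC$ be either
\begin{itemize}
\item[(a)] the set of minimizers of $\cW$ among the surfaces of a given genus $g\ge1$, or
\item[(b)] the set of M\"obius images of a non-degenerate Willmore surface other than a round sphere.
\end{itemize}
For all small $\eps$, equation (\ref{CH}) with $\lambda=\Lambda\eps^2$ has a solution $u_\eps\in1+H^2(\R^3)$ with the following property. Every sequence $\eps\to0$ has a subsequence on which $u_\eps$ is a single layer along some $\Sigma\in\cC$. This surface minimizes $\Phi$ in $\cC$, and $m_\star\cD(\Sigma)=4\Lambda\Vol(\Sigma)$.
\end{theorem}

In case (a) the minimizers are conjectured to be Lawson surfaces; see \cite{KW} for recent progress. We need neither their identification nor their non-degeneracy. The next result shows that the sign and the size of $\lambda$ in Theorem \ref{thA} are forced.

\begin{theorem}\label{thB}
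Let $\Sigma$ be any surface and let $u_\eps$ solve (\ref{CH}) with bounded $\lambda=\lambda_\eps$. Assume that $u_\eps$ is a single layer along $\Sigma$, or else that $W(u)=(1-u^2)^2/4$ and $u_\eps$ is a recovery sequence for $\Sigma$. Then:
\begin{itemize}
\item[(i)] the nodal sets converge to $\Sigma$ in $C^\infty$, $u_\eps\to\pm1$ in $C^\infty_{loc}(\R^3\setminus\Sigma)$, and $\int(1-u_\eps)\to2\Vol(\Sigma)$;
\item[(ii)] $\Sigma$ is a balanced Willmore surface, and
\[
\lim_{\eps\to0}\frac{\lambda_\eps}{\eps^2}=\frac{m_\star}{4\Vol(\Sigma)}\int_\Sigma|\nabla H|^2;
\]
\item[(iii)] $\lambda_\eps\ne0$ for small $\eps$, also when $\Sigma$ is a round sphere.
\end{itemize}
\end{theorem}

Thus, for these two notions of convergence, Rizzi's question has a negative answer for every closed surface. The solutions described in \cite{R1} are single layers, so they cannot exist with $\lambda=0$: the multiplier of \cite{R2} is necessary. The sharp form of the statement in \cite{R1} is the following.

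\begin{corollary}\label{cor}
Let $\Sigma$ be the torus of revolution about the $x_3$-axis, centred at $0$, with radii $\sqrt2$ and $1$. For all small $\eps$, equation (\ref{CH}) has a solution $u_\eps$ with
\[
\int_{\R^3}(1-u_\eps)\,dx=4\sqrt2\pi^2,\qquad \lambda_\eps=\Big(\frac{m_\star}{2\sqrt2}+o(1)\Big)\eps^2 ,
\]
which is a single layer along $\Sigma$ and has all the symmetries of $\Sigma$. A M\"obius image of $\Sigma$ can occur as the limit in Theorem \ref{thB} only if it is similar to $\Sigma$.
\end{corollary}

For $W=(1-u^2)^2/4$ the constant $m_\star/(2\sqrt2)$ equals $(\pi^2-6)/18$. Two questions remain open. We do not exclude solutions with $\lambda=0$ that have several layers or concentrate energy. We also do not construct solutions near degenerate Willmore surfaces that are not minimizers.

Several of our tools have precedents. The combination of high order expansions with a spectral estimate is that of \cite{ABC}. Fei and Liu \cite{FL} carried it out for $\cW_\eps$, and Proposition \ref{hess} refines their lower bound for the second variation to an asymptotic equality. A reduction over the M\"obius class of the Clifford torus appears in \cite{IMM}. Fermi coordinates about the nodal set were used for curvature estimates for the Allen-Cahn equation in \cite{WW}.

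\section{Geometric preliminaries}
Let $\Gamma$ be a surface with outer normal $\nu$, and let $\partial_i\nu=-k_ie_i$ in principal directions. In Fermi coordinates $x=y+z\nu(y)$ we have $dx=(1-zH+z^2K)\,dz\,d\sigma$ and
\begin{equation}\label{lap}
\Delta=\partial_z^2-H_z\partial_z+\Delta_z,\qquad H_z=\sum_i\frac{k_i}{1-zk_i}=H+z|A|^2+z^2\tr A^3+\dots,
\end{equation}
where $\Delta_z$ is the Laplacian of the parallel surface. The \emph{reach} $\rho$ is the largest half-width of a tube in which these coordinates are valid. By \cite{Fe},
\begin{equation}\label{reach}
\frac1\rho=\sup_{x\ne y\in\Gamma}\frac{2|(x-y)\cdot\nu(y)|}{|x-y|^2}.
\end{equation}
We write $\Gamma_h$ for the normal graph of $h$ over $\Gamma$, and we identify functions on $\Gamma_h$ with functions on $\Gamma$. Compactness of sets of surfaces refers to the $C^\infty$ topology.

The first variation of $\cW$ is $\int\cE f$. On a Willmore surface the second variation is $\int f\tilde L_0f$, where $\tilde L_0$ is the linearization of $\cE$. It differs by a second order operator from $L_0^2$, where $L_0=-\Delta_\Gamma-|A|^2$; see \cite{LMS}.

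\begin{lemma}\label{proper}
Let $\cC$ be as in Theorem \ref{thA}. The sublevel sets of $\Phi$ in $\cC$ are compact modulo similarities.
\end{lemma}
\begin{proof}
There is a non-empty compact set $\cC_0\subset\cC$ whose M\"obius images exhaust $\cC$. This is trivial in case (b). In case (a), minimizers exist and are smooth and embedded \cite{Si,BK,LY}, and they are compact modulo M\"obius maps by \cite{BR}.

Let $I_p(x)=(x-p)/|x-p|^2$, and let $I_\infty$ be the identity. Every element of $\cC$ is similar to some $I_p\Sigma$ with $\Sigma\in\cC_0$ and $p\notin\Sigma$. So it suffices to show that $\Phi(I_p\Sigma)\to\infty$ when $(\Sigma,p)\to(\Sigma_0,p_0)$ with $p_0\in\Sigma_0$.

The volume $\Vol(I_p\Sigma)$ is the integral of $|x-p|^{-6}$ over the side of $\Sigma$ not containing $p$. It diverges by Fatou's lemma. The mean curvature of $I_p\Sigma$ at $I_p(x)$ is, up to sign,
\[
\hat H_p=|x-p|^2H+4(x-p)\cdot\nu .
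\]
By conformal invariance of the Dirichlet integral, $\cD(I_p\Sigma)=\int_\Sigma|\nabla \hat H_p|^2\to\int_{\Sigma_0}|\nabla \hat H_{p_0}|^2$. If this limit were zero, then $\hat H_{p_0}\equiv \hat H_{p_0}(p_0)=0$. Then $I_{p_0}(\Sigma_0\setminus\{p_0\})$ would be a minimal surface of density one at infinity, hence a plane by the monotonicity formula. But $\Sigma_0$ is not a round sphere.
\end{proof}

\begin{lemma}\label{cliff}
The torus $\Sigma$ of Corollary \ref{cor} has $\cD(\Sigma)=4\pi^2$ and $\Vol(\Sigma)=2\sqrt2\pi^2$. Its balanced M\"obius images are similar to $\Sigma$.
\end{lemma}
\begin{proof}
Up to similarities, the M\"obius images of $\Sigma$ are the stereographic projections $\Sigma_p$ of $\mathbb T=\{|z_1|=|z_2|\}\subset S^3$ from points $p\notin\mathbb T$. The conformal factor is $(1-x\cdot p)^{-1}$. The torus $\mathbb T$ is minimal, with normal $N=(z_1,-z_2)$, area $2\pi^2$ and $|A|^2=2$. Hence $\Sigma_p$ has mean curvature $\pm2N\cdot p$. Since $|A^\circ|^2d\sigma$ is conformally invariant,
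\[
\cD(\Sigma_p)=8\int_{\mathbb T}(N\cdot p)^2=4\pi^2\qquad\text{for every }p.
\]
The volume $V(p)$ of $\Sigma_p$ is the integral of $(1-x\cdot p)^{-3}$ over the solid torus not containing $p$. As a function of $p\in S^3$, the integrand has Laplacian $3(4+x\cdot p)(1-x\cdot p)^{-4}>0$. By symmetry $V$ depends only on the distance $r<\pi/4$ from $p$ to the core circle of its solid torus. So $(\sin r\cos r\,V')'>0$, and $V'>0$ for $r>0$. For $r=0$ the projection is congruent to $\Sigma$, which encloses the volume $2\sqrt2\pi^2$.
\end{proof}

To handle degenerate surfaces we need a finite dimensional manifold containing all nearby Willmore surfaces. Let $Y_\Gamma$ be the space of restrictions to $\Gamma$ of the harmonic polynomials of degree at most $D$. By the maximum principle its dimension does not depend on $\Gamma$. Orthogonality below is in $L^2(\Gamma)$.

\begin{lemma}\label{manif}
Let $\cK$ be a compact set of Willmore surfaces. If $D$ is large, then for some $c>0$
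\begin{equation}\label{pos}
\int_\Sigma f\tilde L_0f\ge c\|f\|_{H^2}^2\qquad\text{for all }\Sigma\in\cK,\ f\perp Y_\Sigma .
\end{equation}
The surfaces $\Gamma$ that are close to $\cK$ up to an isometry and satisfy $\cE(\Gamma)\in Y_\Gamma$ form a finite dimensional manifold $\cN$. The pairing of $T_\Gamma\cN$ with $Y_\Gamma$ is non-degenerate. At $\Sigma\in\cK$ the Hessian of $\cW|_\cN$ has kernel $\ker\tilde L_0$.
\end{lemma}
\begin{proof}
Suppose that $f\in H^2(\Sigma)$ is orthogonal to all harmonic polynomials. The Newtonian potential of $f\,d\sigma$ vanishes near infinity, hence outside $\Sigma$. By continuity and the maximum principle it vanishes inside too, so $f=0$.

If (\ref{pos}) failed for $D_j\to\infty$, we would find $\Sigma_j\to\Sigma$ and $f_j\perp Y_{\Sigma_j}$ with $\|f_j\|_{H^2}=1$ and $\limsup\int f_j\tilde L_0f_j\le0$. By the above, $f_j\rightharpoonup0$ in $H^2$, so $f_j\to0$ in $L^2$. This contradicts G\aa rding's inequality.

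By (\ref{pos}), the map $(h,k)\mapsto\tilde L_0h-k$ is an isomorphism from $(Y_\Sigma^\perp\cap C^{4,\alpha})\times Y_\Sigma$ onto $C^{0,\alpha}$. Apply the implicit function theorem to $\cE(\Sigma_h)=p|_{\Sigma_h}$, where $p$ is a harmonic polynomial of degree at most $D$. The small solutions are smooth, and they form a manifold parametrized by the $Y_\Sigma$-component of $h$. Its tangent space at $\Sigma$ is $\{f:\tilde L_0f\in Y_\Sigma\}$. This space is a complement of $Y_\Sigma^\perp$, and the two are orthogonal for the second variation. The last two assertions follow.
\end{proof}

\section{Functional setting}
\subsection{Profiles and monomials}
We put $t=z/\eps$ and $L_\star=-\partial_t^2+W''(q)$. This operator is non-negative, its kernel is spanned by $q'$, and it has a spectral gap. Moreover
\begin{equation}\label{ids}
L_\star(tq')=-2q'',\qquad L_\star q''=-W'''(q)q'^2,\qquad\int tq'q''=-\frac{c_\star}2,\qquad \int q'q''=0.
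\end{equation}
Let $\mathcal S$ be the space of smooth functions of $t$ whose derivatives of all positive orders decay exponentially. Let $\mathcal S_0$ consist of those that vanish at $\pm\infty$. If $g\in\mathcal S$ and $\int gq'=0$, then $L_\star^2w=g$ has a unique solution $w\in\mathcal S$ with $w(0)=0$. If $g\in\mathcal S_0$, then $w\in\mathcal S_0$.

A \emph{monomial} is a contraction of a product of factors $\nabla^kA$ and $\lambda$. Its \emph{weight} is obtained by counting $k+1$ for $\nabla^kA$ and $3$ for $\lambda$. It is \emph{nonlinear} unless it consists of a single factor $\nabla^kA$.

\subsection{Functions on $\R^3$}
Let $\Gamma$ vary in a compact set of surfaces, and fix $\tau$ smaller than a third of their reach. Let $\chi$ be an even cutoff function, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Set
\[
\omega=\chi(z/\tau)\,q'(z/\eps),\qquad \|\psi\|_\eps=\sum_{k=0}^2\eps^k\|\nabla^k\psi\|_{L^2(\R^3)}.
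\]
We write $\psi\perp\omega$ if $\int\psi(y,z)\,\omega\,dz=0$ for almost every $y\in\Gamma$.

\begin{lemma}\label{coerc}
If $U-q(d_\Gamma/\eps)\to0$ uniformly, then for small $\eps$ and all $\psi\perp\omega$
\[
\int\eps^2|\nabla\psi|^2+W''(U)\psi^2\ge c\int\psi^2,\qquad \|L_U\psi\|_{L^2}\ge c\|\psi\|_\eps .
\]
\end{lemma}
\begin{proof}
Take $\eta_1^2+\eta_2^2=1$, with $\eta_1=1$ for $|z|\le\sqrt\eps$, $\eta_1=0$ for $|z|\ge2\sqrt\eps$ and $|\nabla\eta_i|\le C/\sqrt\eps$. The quadratic form at $\psi$ is the sum of its values at $\eta_1\psi$ and $\eta_2\psi$, up to $O(\eps)\int\psi^2$. On the support of $\eta_2$ the potential is close to $W''(1)>0$. On the support of $\eta_1$ the Jacobian is $1+o(1)$, and $\eta_1\psi$ is orthogonal to $q'$ on normal lines up to an exponentially small error. So the spectral gap of $L_\star$ gives the first inequality. The second follows from the first and the $H^2$ estimate for $\Delta$.
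\end{proof}

\section{Scheme of the proof}
Both theorems rest on the following expansion, proved in Section 5. Its main point is that the first correction to the Willmore energy has a sign.

\begin{proposition}\label{approx}
Fix $n\ge6$. Let $\Gamma$ vary in a compact set and $\lambda$ in a bounded set. There is a function $U=U[\Gamma]$, equal to $q(t)+\sum_{j=2}^n\eps^jU_j(y,t)$ for $|z|\le\tau$, vanishing on $\Gamma$ and locally constant for $|z|\ge2\tau$, such that
\begin{gather}
F_\eps(U)-\eps^3\lambda(1-U)=\eps^3P\omega+O(\eps^{n+1}),\qquad P=\sum_{j=3}^n\eps^{j-3}P_j(y),\label{res}\\
\cI_\eps(U)=c_\star\cW(\Gamma)+\tfrac34m_\star\eps^2\cD(\Gamma)+\lambda\big(2\Vol(\Gamma)+O(\eps)\big)+O(\eps^3).\label{energy}
\end{gather}
Here $U_j$ is a combination of nonlinear monomials of weight $j$ with coefficients in $\mathcal S$. For $j\ge4$, $P_j$ is such a combination with constant coefficients, and
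\[
P_3=-\cE(\Gamma)-2\lambda/c_\star,\qquad P_4=0\ \text{ if }\lambda=0.
\]
The remainder in (\ref{res}) vanishes where $d_\Gamma\ge2\tau$, and each derivative of it, in $x$ or along a smooth family of surfaces, costs at most a factor $\eps^{-1}$. Formula (\ref{energy}) can be differentiated along such families without loss.
\end{proposition}

Every $\phi\in H^2(\R^3)$ can be written uniquely as
\[
\phi=Tf+\psi,\qquad Tf:=-f(y)\,\partial_zU,\quad f\in H^2(\Gamma),\quad\psi\perp\omega .
\]
We set $\|\phi\|_*^2=\|f\|_{H^2(\Gamma)}^2+\eps^{-3}\|\psi\|_\eps^2$. This norm is equivalent to that of $H^2(\R^3)$ up to fixed powers of $\eps$, and $\|\phi\|_\eps\le C\eps^{-1/2}\|\phi\|_*$. Integrating in $z$, we find for $k\in L^2(\Gamma)$
\begin{equation}\label{pair}
\int k\omega\phi=-c_\star\int_\Gamma kf+O(\eps)\|k\|_{L^2}\|\phi\|_*,\qquad\int(1-U)\phi=-2\int_\Gamma f+O(\eps)\|\phi\|_* .
\end{equation}

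\begin{proposition}\label{hess}
Let $\eps\to0$ and $\lambda=O(\eps^2)$, and let $\Gamma$ converge smoothly to a Willmore surface $\Sigma$. For $\phi=Tf+\psi$ and $\tilde\phi=T\tilde f+\tilde\psi$,
\[
\cI_\eps''(U)[\phi,\tilde\phi]=c_\star\int_\Sigma\tilde f\tilde L_0f+\eps^{-3}\int L_U\psi\,L_U\tilde\psi+o(1)\|\phi\|_*\|\tilde\phi\|_* .
\]
\end{proposition}

This allows a Lyapunov-Schmidt reduction to the manifold $\cN$ of Lemma \ref{manif}. Set
\[
\cR(\Gamma)=\tfrac34m_\star\cD(\Gamma)+2\Lambda\Vol(\Gamma).
\]

\begin{proposition}\label{red}
Let $\lambda=\Lambda\eps^2$. After shrinking $\cN$ about $\cK$, for small $\eps$ and $\Gamma\in\cN$ there is $u_\Gamma\in1+H^2(\R^3)$ with $\|u_\Gamma-q(d_\Gamma/\eps)\|_\infty=O(\eps)$ such that
\begin{equation}\label{Psi}
\Psi_\eps(\Gamma):=\cI_\eps(u_\Gamma)=c_\star\cW(\Gamma)+\eps^2\cR(\Gamma)+O(\eps^3)\qquad\text{in }C^3(\cN).
\end{equation}
If $\Gamma$ is a critical point of $\Psi_\eps$, then $u_\Gamma$ solves (\ref{CH}). The construction commutes with isometries and is continuous in $\eps$.
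\end{proposition}

Propositions \ref{hess} and \ref{red} are proved in Section 6. In Section 7 we find critical points of $\Psi_\eps$.

For Theorem \ref{thB} we must know that an arbitrary solution obeys the same expansion. Let $b_+=1$, and let $b_-=-1+O(\eps^3\lambda)$ be the constant solution of (\ref{CH}) near $-1$.

\begin{proposition}\label{reg}
Let $\eps\to0$, let $\lambda$ be bounded, and let $u$ solve (\ref{CH}). Assume that the nodal set $\Gamma$ is a closed, possibly disconnected surface whose reach is bounded below. Assume also that $u-q(d/\eps)\to0$ uniformly, where $d$ is the distance to $\Gamma$ taken with the sign of $u$. Then each $\nabla^kA$ is bounded independently of $\eps$, and for all $n$ and $k$
\[
P=O(\eps^{n-3}),\qquad\eps^k\nabla^k(u-U[\Gamma])=O(\eps^n),\qquad \eps^k|\nabla^k(u-b_\pm)|\le Ce^{-c|d|/\eps}\ \text{ for }\pm d>0 .
\]
\end{proposition}

We prove this in Section 8 and deduce Theorem \ref{thB} in Section 9.

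\section{The approximate solution}
In this section we prove Proposition \ref{approx}.

\subsection{Construction}
Insert $q+\sum_{j\ge1}\eps^jU_j$ into $F_\eps(u)-\eps^3\lambda(1-u)$, and expand $W$ and the coefficients of (\ref{lap}) in Taylor series. The coefficient of $\eps^j$ is $L_\star^2U_j+R_j$, where $R_j$ depends only on $U_1,\dots,U_{j-1}$. We define $P_j$ and $U_j$ inductively by
\[
P_j=c_\star^{-1}\int R_jq'\,dt,\qquad L_\star^2U_j=P_jq'-R_j,\qquad U_j(y,0)=0 .
\]
By induction, $R_j$ and $U_j$ are combinations of monomials of weight $j$ with coefficients in $\mathcal S$. The coefficient lies in $\mathcal S_0$ unless the monomial is a power of $\lambda$. Indeed, the powers of $t$ coming from (\ref{lap}) multiply only differentiated terms, which decay.

For $u=q(t)$ we have $v=\eps H_zq'$, and the part of $F_\eps(u)$ that is linear in $A$ is $-\eps^3(\Delta_\Gamma H)q'$. This is a multiple of $q'$. So $U_1=0$, $P_1=0$, and linear monomials occur only in $P_3$.

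Write $v=\eps v_1+\eps^2v_2+\eps^3v_3+\dots$, where
\[
v_1=Hq',\qquad v_2=|A|^2tq'+L_\star U_2,\qquad v_3=(\tr A^3)t^2q'+H\partial_tU_2+L_\star U_3 .
\]
The coefficient of $\eps^2$ in the equation is $L_\star v_2+H^2q''$. By (\ref{ids}), $P_2=0$ and
\begin{equation}\label{U2}
v_2=\tfrac12H^2tq',\qquad L_\star U_2=-|A^\circ|^2tq' .
\end{equation}
The coefficient of $\eps^3$ is
\[
L_\star v_3+H\partial_tv_2+H|A|^2tq''-(\Delta_\Gamma H)q'+HW'''(q)U_2q'-\lambda(1-q).
\]
By (\ref{ids}) and (\ref{U2}), $\int W'''(q)q'^2U_2=-\int q''L_\star U_2=-\frac12c_\star|A^\circ|^2$. Hence
\[
c_\star P_3=c_\star\big(\tfrac14H^3-\tfrac12H|A|^2-\Delta_\Gamma H-\tfrac12H|A^\circ|^2\big)-2\lambda=-c_\star\cE-2\lambda .
\]
For $\lambda=0$ the construction is invariant under $(u,t,A)\mapsto(-u,-t,-A)$. In a scalar monomial the number of factors has the parity of the weight. So $R_4$ is odd in $t$ and $P_4=0$.

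Finally we truncate the series at $j=n$, and use $\chi(z/\tau)$ to interpolate between this sum and its limits at $t=\pm\infty$. These limits are $1$ and $b_-+O(\eps^{n+1})$. Taylor's formula and the exponential decay give (\ref{res}).

\subsection{The energy}
Clearly $\frac12\int(1-U)^2=2\Vol(\Gamma)+O(\eps)$. The limiting value of $v$ inside $\Gamma$ is $O(\eps^3)$, and it contributes $O(\eps^3)$ to $\cW_\eps(U)$. The other terms come from
\[
2\cW_\eps(U)=\int_\Gamma\int\eps^{-2}v^2\,(1-\eps tH+\eps^2t^2K)\,dt\,d\sigma+O(\eps^3),
\]
where the inner integral is over $|t|\le2\tau/\eps$. The term of order zero is $c_\star\int H^2$. The term of order one vanishes, because $2v_1v_2=tHv_1^2$.

For the term of order two we use $\int q'L_\star U_3=0$ and
\[
\int q'\partial_tU_2=-\int q''U_2=\tfrac12\int tq'L_\star U_2=-\tfrac12m_\star|A^\circ|^2 .
\]
They give
\[
\int\big(v_2^2+2v_1v_3-2tHv_1v_2+t^2Kv_1^2\big)dt=m_\star\big(\tfrac14H^4+2H\tr A^3-H^2|A^\circ|^2-H^4+KH^2\big).
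\]
Since $\tr A^3=\frac14H^3+\frac32H|A^\circ|^2$ and $K=\frac14H^2-\frac12|A^\circ|^2$, the right-hand side equals $\frac32m_\star H^2|A^\circ|^2$. This proves (\ref{energy}). The remainders are integrals over $\Gamma$ of smooth functions of finitely many $\nabla^kA$, or multiples of $\Vol(\Gamma)$. So they can be differentiated along families.\qed

\section{The auxiliary equation}
\subsection{The linear problem: proof of Proposition \ref{hess}}
Write $L=L_U$, $F=F_\eps(U)$ and $Q=\cW_\eps''(U)$. On $U$, $v$, $F$ and $w$, a subscript $z$ denotes a derivative. We have
\[
\eps^3Q[\phi,\eta]=\int L\phi\,L\eta+W'''(U)v\phi\eta .
\]
The remaining term $\lambda\int\phi\tilde\phi$ of $\cI_\eps''$ is $O(\eps)\|\phi\|_*\|\tilde\phi\|_*$. Since $v=O(\eps)$, the block $Q[\psi,\tilde\psi]$ has the required form.

By (\ref{lap}), $\Delta(fw_z)=f(\Delta w)_z+B_fw$ for $f=f(y)$, where
\[
B_fw=\big(\Delta_zf+f\,\partial_zH_z\big)w_z+2\nabla_zf\cdot\nabla_zw_z-f\,(\partial_z\Delta_z)w
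\]
and $\nabla_z$ is the gradient of the parallel surface. Taking $w=U$ and $w=v$, we get
\[
L(fU_z)=fv_z-\eps^2B_fU,\qquad L(fv_z)+W'''(U)v\,fU_z=fF_z-\eps^2B_fv.
\]
Therefore
\begin{equation}\label{key}
\eps^3Q[fU_z,\eta]=\int(fF_z-\eps^2B_fv)\,\eta-\int\eps^2B_fU\;L\eta .
\end{equation}
Let $\mathsf e=e^{-\gamma|t|}$ with $\gamma>0$ small, and let $|f|_2=|f|+|\nabla f|+|\nabla^2f|$. All the functions below are supported in $|z|\le2\tau$, and there
\begin{gather*}
\eps U_z=q'+O(\eps^2\mathsf e),\qquad v_z=Hq''+O(\eps\mathsf e),\qquad F_z=\eps^2Pq''+O(\eps^4\mathsf e+\eps^n),\\
\eps^2B_fU=-\eps q'L_0f+O(\eps^2\mathsf e|f|_2),\qquad\eps^2B_fv=\eps^2q''(2\nabla f\cdot\nabla H-HL_0f)+O(\eps^3\mathsf e|f|_2).
\end{gather*}

\emph{The mixed block.} Take $\eta=\psi\perp\omega$ in (\ref{key}). Up to $O(\eps^{5/2})\|f\|_{H^2}\|\psi\|_\eps$, the right-hand side equals
\[
\eps\int_\Gamma L_0f\int\omega\,(L_\star-\eps^2\Delta_\Gamma)\psi\,dz\,d\sigma .
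\]
Here $\int\omega\Delta_\Gamma\psi\,dz=0$, and $L_\star\omega$ is exponentially small in $1/\eps$. Hence $Q[Tf,\psi]=O(\eps)\|f\|_{H^2}\,\eps^{-3/2}\|\psi\|_\eps$.

\emph{The tangential block.} Take $\eta=gU_z$ in (\ref{key}), so that $L\eta=gv_z-\eps^2B_gU$. All terms of order $\eps^2$ contain $\int q'q''=0$. We obtain
\[
Q[Tf,Tg]=c_\star\int_\Gamma L_0f\,L_0g+O\big(\|f\|_{H^2}(\|g\|_{L^2}+\eps\|g\|_{H^2})\big).
\]
In particular $Q$ is bounded for the norm $\|\cdot\|_*$. Moreover, the symmetric form $S(f,g)=Q[Tf,Tg]-c_\star\int_\Sigma g\tilde L_0f$ satisfies
\begin{equation}\label{S}
|S(f,g)|\le\|f\|_{H^2}\big(C\|g\|_{L^2}+o(1)\|g\|_{H^2}\big).
\end{equation}

Now fix a smooth $f$, let $U^s=U[\Gamma_{sf}]$, and let dots denote derivatives at $s=0$. The derivative of the signed distance is $-f(y)$. Hence $\|\dot U-Tf\|_*=O(\eps)$ and $\ddot U=\eps^{-2}f^2q''+O(\eps^{-1}\mathsf e)$. Since $P\to0$ and $\int q'q''=0$, (\ref{res}) gives $\cI_\eps'(U)\ddot U=o(1)$. Differentiating (\ref{energy}) twice, we conclude that $S(f,f)\to0$.

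So $S\to0$ uniformly on bounded subsets of any finite sum of eigenspaces of $\Delta_\Sigma$. On the orthogonal complement of a large such sum, $\|g\|_{L^2}/\|g\|_{H^2}$ is as small as we wish. By (\ref{S}) and symmetry, $S\to0$ in norm.\qed

\subsection{The nonlinear problem: proof of Proposition \ref{red}}
For $\lambda=\Lambda\eps^2$, $P$ is a polynomial in $\eps$ of the form $-\cE+O(\eps^2)$. Given $\Gamma\in\cN$, we first solve
\[
P(\Gamma_h)=k+O(\eps^{n+1}),\qquad h\perp Y_\Gamma,\quad k\in Y_\Gamma,
\]
with $h$ and $k$ polynomials in $\eps$. At order zero we take $h=0$ and $k=-\cE(\Gamma)$. At each higher order we invert the operator $(h,k)\mapsto\cE'(\Gamma)h+k$. By the proof of Lemma \ref{manif}, it is an isomorphism for $\Gamma$ near $\cK$. The coefficients are smooth and depend smoothly on $\Gamma$, and $h=O(\eps^2)$.

Since $\cE(\Gamma)\in Y_\Gamma$, we have $\int\cE h=0$ and $\cW(\Gamma_h)=\cW(\Gamma)+O(\eps^4)$. Thus $U=U[\Gamma_h]$ satisfies $\cI_\eps'(U)=k\omega+O(\eps^{n-2})$, and $\cI_\eps(U)$ has the expansion (\ref{Psi}).

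Let $X=\{\phi\in H^2(\R^3):\int k'\omega\phi=0\text{ for all }k'\in Y_\Gamma\}$. If $\eps$ is small and $\Gamma$ is close to $\cK$, then
\[
\cI_\eps''(U)[\phi,\phi]\ge c\|\phi\|_*^2\qquad\text{for }\phi\in X .
\]
Indeed, along any sequence with $\eps\to0$ and $\Gamma\to\Sigma\in\cK$, (\ref{pair}) places $f$ within $o(1)\|\phi\|_*$ of $Y_\Sigma^\perp$. The bound then follows from Proposition \ref{hess}, (\ref{pos}) and Lemma \ref{coerc}.

Since $H^2(\R^3)\subset L^\infty$, the functional $\cI_\eps$ is smooth on $1+H^2(\R^3)$. Hence, for some $C_0$ independent of $n$, the following holds in the $H^2$ norm. The inverse of $\cI_\eps''(U)|_X$ is $O(\eps^{-C_0})$, so is $\cI_\eps'''$ on the unit ball about $U$, and $\cI_\eps'(U)|_X=O(\eps^{n-2})$.

Fix $n$ large. The contraction principle gives a unique critical point $u_\Gamma=U+\phi$ of $\cI_\eps|_{U+X}$ with $\|\phi\|_{H^2}\le\eps^{2C_0+1}$. By the implicit function theorem it is smooth in $\Gamma$ and continuous in $\eps$. Differentiating its equation, we see that $\phi$ and its derivatives in $\Gamma$ up to order three are $O(\eps^{n-C_1})$ in $H^2$, with $C_1$ independent of $n$. For large $n$ this proves (\ref{Psi}). Equivariance follows from uniqueness.

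Finally, $\cI_\eps'(u_\Gamma)=\hat k\omega$ for some $\hat k\in Y_\Gamma$. The derivative of $u_\Gamma$ in a direction $f\in T_\Gamma\cN$ is $Tf$, up to $O(\eps)\|f\|$ in the norm $\|\cdot\|_*$. By (\ref{pair}),
\[
\Psi_\eps'(\Gamma)f=-c_\star\int_\Gamma\hat kf+O(\eps)\|\hat k\|\,\|f\| .
\]
By Lemma \ref{manif}, $\Psi_\eps'(\Gamma)=0$ forces $\hat k=0$. Then $u_\Gamma$ solves (\ref{CH}), and it is smooth by elliptic regularity.\qed

\section{The bifurcation equation}
\subsection{The proof of Theorem \ref{thA}}
We have $\cR(s\Gamma)=\frac34m_\star s^{-2}\cD(\Gamma)+2\Lambda s^3\Vol(\Gamma)$, and $\cD>0$ on $\cC$. The minimum over $s>0$ is a fixed multiple of $\Phi(\Gamma)^{3/5}$. It is attained exactly at the scale where $m_\star\cD=4\Lambda\Vol$.

By Lemma \ref{proper}, the set $\cK$ of minimizers of $\cR$ in $\cC$ with barycentre $0$ is non-empty and compact. Its elements have the properties required of $\Sigma$. Apply Lemma \ref{manif} and Proposition \ref{red} to $\cK$. Let $\beta$ be the value of $\cW$ on $\cC$, and let $\cR_0=\min_\cC\cR$.

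\emph{Case (a).} Let $\Gamma_\eps$ minimize $\Psi_\eps$ on a compact neighbourhood $\mathcal B$ of $\cK$ in $\cN$. Comparison with an element of $\cK$ gives
\[
c_\star\big(\cW(\Gamma_\eps)-\beta\big)+\eps^2\cR(\Gamma_\eps)\le\eps^2\cR_0+O(\eps^3).
\]
Since $\cW\ge\beta$ on $\mathcal B$, every limit of $\Gamma_\eps$ belongs to $\cC$ and minimizes $\cR$ there. The function $\Psi_\eps$ is invariant under translations, so we may translate $\Gamma_\eps$ and assume that it approaches $\cK$. Then it is an interior minimum point, and $u_\eps=u_{\Gamma_\eps}$ is the required solution.

\emph{Case (b).} By Lemma \ref{manif}, near $\cK$ the set $\cC$ is a non-degenerate critical manifold of $\cW|_\cN$. Consider its normal fibres in $\cN$ for the $L^2$ metric. By (\ref{Psi}) and the implicit function theorem, $\Psi_\eps$ has exactly one critical point on each small fibre, at distance $O(\eps^2)$ from $\cC$. Its value there defines a function on $\cC$, invariant under isometries, with
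\begin{equation}\label{Psit}
\tilde\Psi_\eps=c_\star\beta+\eps^2\cR+O(\eps^3)\qquad\text{in }C^2 .
\end{equation}
The selected points form a submanifold transverse to the fibres, so critical points of $\tilde\Psi_\eps$ give critical points of $\Psi_\eps$. We minimize $\tilde\Psi_\eps$ near $\cK$ as before.\qed

\begin{remark}
In case (b) the balancing condition is also sufficient, up to a second non-degeneracy assumption. Suppose that $p$ is a non-degenerate critical point of $p\mapsto\Phi(I_p\Sigma)$. Modulo isometries, $\cR$ is a function of $p$ and of the scale, and it then has a non-degenerate critical point. Take $\cK$ to consist of the corresponding surface. By (\ref{Psit}), this surface is a limit of solutions.
\end{remark}

\subsection{The proof of Corollary \ref{cor}}
The last assertion follows from Theorem \ref{thB} and Lemma \ref{cliff}. For the existence take $\cK=\{\Sigma\}$ and $\Lambda=m_\star/(2\sqrt2)$. By Lemma \ref{cliff}, $s=1$ is a non-degenerate minimum of $\cR(s\Sigma)$. So $s\mapsto\tilde\Psi_\eps(s\Sigma)$ has a unique critical point $s_\eps$ near $1$. It is continuous in $\eps$ and tends to $1$.

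The gradient of $\tilde\Psi_\eps$ at $s_\eps\Sigma$ is invariant under the symmetry group of $\Sigma$. By averaging, it is the normal component of an invariant conformal Killing field. The only such fields are the multiples of $x$, so the gradient vanishes. We obtain symmetric solutions $\bar u_\eps$, continuous in $\eps$, which form a single layer along $\Sigma$.

By Theorem \ref{thB}(i) and the decay in Proposition \ref{reg}, $\int(1-\bar u_\eps)$ is continuous in $\eps$ and tends to $4\sqrt2\pi^2$. For small $\eps$ we can therefore choose $\eps'=(1+o(1))\eps$ with $(\eps/\eps')^3\int(1-\bar u_{\eps'})=4\sqrt2\pi^2$. The function $u_\eps(x)=\bar u_{\eps'}(\eps'x/\eps)$ has all the required properties.\qed

\section{Regularity of the nodal set}
In this section we prove Proposition \ref{reg}. We may assume that the reach is at least $1$. We dilate by $1/\eps$, so that $t=d$, $|A|\le\eps$, and the equation reads $F_1(u)=\mu(1-u)$ with $|\mu|\le C\eps^3$. Monomials are now formed with $\mu$ and the curvature of the dilated surface.

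We write $a\lesssim b$ if $|a|\le C_\delta\,\eps^{-\delta}b$ for every $\delta>0$. Interpolation on unit balls gives a fact that we use repeatedly: if $g\lesssim\eps^\beta$ and all derivatives of $g$ are bounded, then all derivatives of $g$ are $\lesssim\eps^\beta$.

\medskip\noindent\emph{Step (i): first estimates.}
The function $u$ is bounded, and $\Delta^2u=2W''(u)\Delta u+W'''(u)|\nabla u|^2+O(1)$. Interior $W^{4,p}$ estimates and the Gagliardo-Nirenberg inequality, followed by Schauder estimates, bound all derivatives of $u$. Near $\Gamma$ we then have $u-q(d)\to0$ in $C^1$. Hence $|\nabla u|\ge c$ on $\Gamma$, all $\nabla^kA$ are bounded, and so $\nabla^kA\lesssim\eps$.

In the region $\pm d\ge C$, put $\tilde u=u-b_\pm$ and $\tilde v=v-W'(b_\pm)$. Then
\[
-\Delta\tilde u+a_1\tilde u=\tilde v,\qquad-\Delta\tilde v+a_2\tilde v=O(\mu)\tilde u,
\]
with $a_1,a_2\ge a:=W''(1)/2$. By Kato's inequality, $\zeta=|\tilde u|+2|\tilde v|/a$ satisfies $\Delta\zeta\ge a\zeta/2$. The maximum principle and interior estimates give the exponential decay in the statement.

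\medskip\noindent\emph{Step (ii): comparison with the formal solution.}
Let $n\ge3$ and $0<\beta\le n+1$. Suppose that every nonlinear monomial of weight larger than $n$ is $\lesssim\eps^\beta$. Put $U=q+\sum_{j\le n}U_j$, $\bar P=\sum_{j\le n}P_j$ and $\ell=\log^2\eps$. We claim that
\begin{equation}\label{comp}
\bar P\lesssim\eps^\beta,\qquad u-U\lesssim\eps^\beta\ \text{ for }|t|\le\ell,\qquad\text{with all derivatives.}
\end{equation}

For $|t|\le2\ell$, the residual $r=F_1(U)-\mu(1-U)-\bar Pq'$ is a smooth function of $t$, $\mu$ and finitely many $\nabla^kA$. Its derivatives in these variables are bounded by powers of $\ell$. By Section 5.1, its Taylor series in $(\nabla^kA,\mu)$ contains only nonlinear monomials of weight larger than $n$. The Taylor remainder of degree $n+1$ is $\lesssim\eps^{n+1}$. Hence $r\lesssim\eps^\beta$.

Let $w=\chi(t/\ell)(u-U)$, regarded as a function on $\Gamma\times\R$, and let $\cL=L_\star-\Delta_\Gamma$. For $\ell\le|t|\le2\ell$, both $u$ and $U$ equal $b_\pm+O(\eps^{n+1})$. Subtracting the equations for $u$ and $U$, we obtain
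\begin{equation}\label{eqw}
\cL^2w=-\bar Pq'+Gw+\tilde r,\qquad\|\tilde r\|_{C^{0,\alpha}}\lesssim\eps^\beta,
\end{equation}
where $G$ is an operator of order four whose coefficients are $o(1)$ in $C^{0,\alpha}$.

Let $w^\perp$ be the part of $w$ orthogonal to $q'$ on each line $\{y\}\times\R$. This projection commutes with $\cL$. Since $w(y,0)=0$, we have $w=w^\perp-w^\perp(y,0)\,q'/q'(0)$. Thus $\|w\|_{C^{4,\alpha}}\le C\|w^\perp\|_{C^{4,\alpha}}$.

For bounded $g$ orthogonal to $q'$ on each line, we have the standard estimate
\[
\|g\|_{C^{2,\alpha}}\le C\|\cL g\|_{C^{0,\alpha}}
\]
(compare \cite{PR,dPKW}). Indeed, if it failed, a limit of translates would be a non-zero bounded function on $\R^3$ of one of two kinds. Either it solves $\Delta g=W''(1)g$, which is impossible, or it solves $\cL g=0$ and is orthogonal to $q'$. In the second case $g$ decays exponentially in $t$, and $\zeta=\int g^2dt$ is bounded and satisfies $\Delta\zeta\ge c\zeta$ on $\R^2$. So $g=0$, a contradiction.

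Apply this estimate twice to $w^\perp$, and then use Schauder estimates. We get
\[
\|w\|_{C^{4,\alpha}}\le o(1)\|w\|_{C^{4,\alpha}}+C\|\tilde r\|_{C^{0,\alpha}} .
\]
Hence $\|w\|_{C^{4,\alpha}}\lesssim\eps^\beta$, and (\ref{eqw}) gives $\bar P\lesssim\eps^\beta$. This proves (\ref{comp}).

\medskip\noindent\emph{Step (iii): improving the derivatives of the curvature.}
Fix $M\ge3$. For $0\le\theta\le1$ consider the statement
\begin{equation}\tag{$I_\theta$}
\nabla^kA\lesssim\eps^{1+\theta\min(k,M)}\qquad\text{for all }k\ge0 .
\end{equation}
Step (i) gives $(I_0)$. We show that $(I_\theta)$ implies $(I_{\theta'})$, where $\theta'=(M\theta+1)/(M+1)$. Put
\[
\beta=1+M\theta'=1+M\theta+(1-\theta').
\]
Consider a monomial of weight $k+1$ with $p\ge2$ factors, where $\mu$ counts as three factors $A$. By $(I_\theta)$ it is $\lesssim\eps^\kappa$ with
\begin{equation}\label{gain}
\kappa=p+\theta\min(k+1-p,M)\ge2-\theta+\theta\min(k,M)\ge1+\theta'\min(k,M).
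\end{equation}
So Step (ii) applies with $n=M$. Now $\bar P+\Delta_\Gamma H$ consists of nonlinear monomials of weight at least $3$. Therefore (\ref{comp}) and (\ref{gain}) yield
\[
\nabla^{k-2}\Delta_\Gamma H\lesssim\eps^\beta\qquad\text{for }k\ge M .
\]

Near any of its points, $\Gamma$ is the graph of a function $h$ over a disc $B_R$ of the tangent plane, with $R=c\,\eps^{-\theta'}$ and $c$ small. There $|\partial^2h|\le C\eps$ and $|\partial h|\le Cc\,\eps^{1-\theta'}$. The differences $\nabla^kA-\partial^{k+2}h$ and $\nabla^{k-2}\Delta_\Gamma H-\partial^{k-2}\Delta^2h$ are sums of terms of two kinds:
\begin{itemize}
\item terms $O(|\partial h|)\,\partial^{k+2}h$;
\item products, with bounded coefficients, of at least two factors $\partial^{k_i+2}h$ with $\sum(k_i+1)=k+1$.
\end{itemize}
By induction on $k$, the derivatives $\partial^{k+2}h$ obey the bounds $(I_\theta)$, and the products obey (\ref{gain}). For $k\ge M$ the terms of the first kind are $\lesssim\eps^{1-\theta'}\eps^{1+M\theta}=\eps^\beta$. Thus $\partial^{k-2}\Delta^2h\lesssim\eps^\beta$ on $B_R$ for all $k\ge M$.

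The scaled Schauder estimate for the flat bilaplacian reads
\[
\|\partial^{k+2}h\|_{L^\infty(B_{R/2})}\le C\big(R^\alpha[\partial^{k-2}\Delta^2h]_{\alpha,B_R}+R^{-k}\|\partial^2h\|_{L^\infty(B_R)}\big).
\]
Since $\alpha>0$ is arbitrary, $\partial^{k+2}h\lesssim\eps^\beta$ on $B_{R/2}$ for $k\ge M$. Interpolation with $|\partial^2h|\le C\eps$ gives $\partial^{k+2}h(0)\lesssim\eps^{1+k\theta'}$ for $k<M$. Together with (\ref{gain}), this proves $(I_{\theta'})$.

Under iteration $\theta$ tends to $1$, so $(I_1)$ holds by the definition of $\lesssim$. Since $M$ is arbitrary, $\nabla^kA\lesssim\eps^{k+1}$ for all $k$.

\medskip\noindent\emph{Step (iv): conclusion.}
Now (\ref{comp}) holds for every $n$ with $\beta=n+1$. Together with Step (i), it gives the estimates for $P$ and $u-U$. In the original scale we have $\|P_j\|_{C^k}\lesssim1$ and $\|P\|_{C^k}\lesssim\eps^{n-2-k}$. Taking $n$ large, we find that $\|P_3\|_{C^k}\to0$ for every $k$.

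So $\cE(\Gamma)$ is bounded in every $C^k$, while $|A|\le1$. Elliptic estimates, applied alternately to the equation for $H$ and to the mean curvature equation for local graphs, bound every $\nabla^kA$.\qed

\section{The proof of Theorem \ref{thB}}
\subsection{Blow-up of recovery sequences}
In this subsection $W=(1-u^2)^2/4$ and $u_\eps$ is a recovery sequence. Let $\mu_\eps$ be the measure whose density is the integrand of $E_\eps$, and let $\alpha_\eps=\eps^{-3}v^2dx$. We use three published results.
\begin{itemize}
\item If $\mu_\eps+\alpha_\eps$ is locally bounded, then along a subsequence $\mu_\eps\to\mu$ and $\alpha_\eps\to\alpha$, where $\mu/c_\star$ is the weight of an integral varifold whose mean curvature satisfies $|H|^2\mu\le\alpha$ \cite{RS}.
\item For small $\delta>0$, a non-zero stationary integral $2$-varifold in $\R^3$ with density at most $1+\delta$ at infinity is a plane of multiplicity one \cite{Al}.
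\item For small $\delta>0$, a non-constant entire solution of $\Delta u=W'(u)$ with $|u|\le1$, whose energy in $B_R$ is at most $(1+\delta)c_\star\pi R^2$ for large $R$, is a planar layer $q(e\cdot x+c)$ \cite{Wa}.
\end{itemize}
By lower semicontinuity and the convergence of the total masses, $\mu_\eps\to c_\star\mathcal H^2|_\Sigma$ and $\alpha_\eps\to c_\star H^2\mathcal H^2|_\Sigma$, with no loss of mass at infinity. In particular $\alpha_\eps(B_{r_\eps}(x_\eps))\to0$ whenever $r_\eps\to0$.

The functions $u_\eps$ are uniformly bounded. Indeed, after dilation by $1/\eps$, $v$ is bounded in $L^2(\R^3)$, so $u_1=(1-\Delta)^{-1}v$ is bounded in $L^\infty$. The difference $u_2=u-u_1$ satisfies $\Delta|u_2|\ge\frac12|u_2|^3$ where $|u_2|\ge C$, and the Keller-Osserman estimate applies. As in Section 8, $\eps^k\nabla^ku_\eps$ is then bounded for every $k$.

Choose $r_0$ such that $\mathcal H^2(\Sigma\cap B_r(x))\le(1+\delta/2)\pi r^2$ for all $x$ and all $r\le r_0$. We claim that, for small $\eps$,
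\begin{equation}\label{dens}
\mu_\eps(B_r(x))\le(1+\delta)c_\star\pi r^2\qquad\text{for all }x\text{ and all }r\le r_0 .
\end{equation}
If not, choose a ball $B_{r_\eps}(x_\eps)$ violating (\ref{dens}), such that no ball with radius in $[2r_\eps,r_0]$ violates it. Then $r_\eps\to0$ by the convergence of $\mu_\eps$, and $r_\eps\ge c\eps$ by the gradient bound. Rescale this ball to unit size and pass to a subsequence. The measures $\alpha_\eps$ are scale invariant, so they tend locally to zero.

If $r_\eps/\eps\to\infty$, the limit is a plane by the first two results. Otherwise the limit solves the Allen-Cahn equation, and it is $\pm1$ or a planar layer by the third result; the constant $0$ is excluded by the energy bound. In both cases the normalized energy of the closed unit ball is at most $1$, a contradiction.

With (\ref{dens}) established, the same argument shows the following.
\begin{itemize}
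\item[(B1)] Every sequence $u_\eps(x_\eps+\eps\,\cdot)$ has a subsequence converging in $C^\infty_{loc}$ to $\pm1$ or to a planar layer.
\item[(B2)] If $\eps\ll r_\eps\to0$, every non-zero blow-up limit of $\mu_\eps/c_\star$ at scale $r_\eps$ is a plane of multiplicity one.
\end{itemize}
The nodal set is compact, because $E_\eps(u_\eps)$ is finite and each zero carries energy at least $c\eps^2$ in its $\eps$-neighbourhood.

\subsection{Smooth convergence}
For a single layer, (B1) follows from the definition and interior estimates. In that case the direction $e$ of the planar layer is the normal of $\Sigma$ at the limit point. So the nodal set is a normal graph converging to $\Sigma$ in $C^1$.

Under either hypothesis, (B1) shows that the nodal set $\Gamma_\eps$ is a smooth closed surface, possibly disconnected, and that $u_\eps-q(d/\eps)\to0$ uniformly. By (\ref{reach}), its reach $\rho_\eps$ satisfies $\rho_\eps/\eps\to\infty$.

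Suppose that $\rho_\eps\to0$ along a subsequence. The function $u_\eps(\rho_\eps\,\cdot)$ solves (\ref{CH}) with parameters $\eps/\rho_\eps$ and $\rho_\eps^3\lambda_\eps$, and its nodal set has reach $1$. By Proposition \ref{reg}, these nodal sets subconverge smoothly around any choice of base points on them. The rescaled measures $\mu_\eps/c_\star$ converge to the area measure of the limit. This limit is a single plane, by the $C^1$ convergence or by (B2). Then the supremum in (\ref{reach}) tends to zero, which contradicts the normalization of the reach.

Hence $\rho_\eps\ge c$, and Proposition \ref{reg} applies to $u_\eps$. The uniform bounds on $\Gamma_\eps$, together with the $C^1$ convergence or the convergence of $\mu_\eps$, give $\Gamma_\eps\to\Sigma$ smoothly. The rest of (i) follows from the exponential decay.

\subsection{The multiplier and the balancing condition}
Let $\Gamma^s$ be the image of $\Gamma_\eps$ under the flow of a conformal Killing field, and let dots denote derivatives at $s=0$. Since $P=O(\eps^{n-3})$, formula (\ref{res}) shows that the derivative of $\cI_\eps(U[\Gamma^s])$ is $O(\eps^{n-3})$. The Willmore energy of $\Gamma^s$ is constant. So (\ref{energy}) gives
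\begin{equation}\label{poho}
\tfrac34m_\star\eps^2\dot\cD+\lambda_\eps\big(2\dot{\Vol}+O(\eps)\big)=O(\eps^3).
\end{equation}
For dilations, $\dot\cD=-2\cD$ and $\dot{\Vol}=3\Vol$. Therefore
\[
\lambda_\eps=\frac{m_\star\cD(\Gamma_\eps)}{4\Vol(\Gamma_\eps)}\,\eps^2+O(\eps^3).
\]
Now $P\to0$ gives $\cE(\Sigma)=0$. Insert the value of $\lambda_\eps$ into (\ref{poho}), divide by $\eps^2$ and let $\eps\to0$. We get $\dot\cD+\frac23\cD\,\dot{\Vol}/\Vol=0$ at $\Sigma$, that is $\dot\Phi=0$. This proves (ii). It also proves (iii), unless $\Sigma$ is a round sphere.

\subsection{The round sphere}
Suppose that $\Sigma$ is a round sphere and that $\lambda_\eps=0$ along a subsequence. Write $u=u_\eps$. By Proposition \ref{reg}, the forms $\cW_\eps''(u)$ and $\cW_\eps''(U)$ differ by $o(1)$ for the norm $\|\cdot\|_*$.

We first show that $u$ is radial. For each Killing field $Z$ of $\R^3$, the function $\phi=Z\cdot\nabla u$ lies in $H^2$, belongs to the kernel of $\cW_\eps''(u)$, and satisfies $\int(1-u)\phi=0$. Suppose that these functions span a space of dimension at least four. Then we can choose such a $\phi=Tf+\psi$ with $\|\phi\|_*=1$ and with $f$ orthogonal to the three components of the normal of $\Sigma$.

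By (\ref{pair}), $\int f\to0$. By Proposition \ref{hess} and Lemma \ref{coerc}, $\eps^{-3/2}\|\psi\|_\eps\to0$ and $\tilde L_0f\to0$ in $H^{-2}$. On a sphere of radius $R$ we have $\tilde L_0=\Delta_\Sigma(\Delta_\Sigma+2R^{-2})$. Its kernel is spanned by the constants and the components of the normal. Hence $f\to0$ in $H^2$, a contradiction.

So the group of isometries preserving $u$ has dimension at least three. It fixes the barycentre of $\Gamma_\eps$, and therefore $u$ is radial about this point.

On radial functions, $\psi\perp\omega$ is a single linear condition. By Lemma \ref{coerc}, the spectrum of $L_u$ on radial functions has at most one non-positive point, which is then a simple eigenvalue. But $L_uv=0$, and $v=\eps Hq'+O(\eps^2)$ is not zero. Hence $L_u\ge0$ on radial functions.

Let $r$ be the radial variable, and put
\[
\hat L=-\eps^2\partial_r^2+W''(u),\qquad a=-\eps^2u''+W'(u)=v+2\eps^2u'/r .
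\]
Then $L_uw=r^{-1}\hat L(rw)$ for radial $w$. From $\hat L(rv)=0$ and $\hat Lu'=a'$ we get $\hat L(ra)=2\eps^2a'$. Consequently
\[
\hat L(r^2a)=r\hat L(ra)-2\eps^2(ra)'=-2\eps^2a .
\]
Testing $L_u\ge0$ with the function $ra$, we obtain
\[
0\le\int_0^\infty r^2a\,\hat L(r^2a)\,dr=-2\eps^2\int_0^\infty r^2a^2\,dr .
\]
Thus $a=0$, and so $\eps^2u'^2=2W(u)$. Since $u'(0)=0$, we find $u(0)=\pm1$. By uniqueness for the Cauchy problem $u$ is constant, which is absurd.\qed

\end{document}
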